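\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Saddle connections and non contractible orbits]{Saddle connections and non contractible periodic orbits of Hamiltonian diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
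Let $f$ be a $C^1$ Hamiltonian diffeomorphism of a closed surface of genus $g\geq1$, with finitely many contractible fixed points. We prove that $f$ has periodic orbits with non zero rotation vector, of every large period, unless the connections between its saddles carry the whole first homology of the surface. In that case it has none. This replaces the genericity assumption in a theorem of Le Calvez and Sambarino by a necessary and sufficient condition. On an explicit open and dense set we bound the periods in terms of the actions of the saddles, with an optimal leading constant. We also prove that generic continuous families of smooth maps, with any finite number of parameters, contain no exceptional map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

Let $S$ be a closed connected surface of genus $g\geq1$, oriented by a smooth area form $\omega$ of total area $1$. We write $\mu$ for the area measure on $S$ and on its covering spaces, $\tilde S$ for the universal cover, $G$ for its group of deck transformations, and $[T]\in H_1(S,\Z)$ for the class of $T\in G$. For $1\leq r\leq\infty$, the group of Hamiltonian $C^r$ diffeomorphisms, with the $C^r$ topology, is denoted by $\Ham^r_\omega(S)$.

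A Hamiltonian isotopy $I$ from the identity to $f\in\Ham^1_\omega(S)$ determines a lift $\tilde f$ of $f$ that commutes with $G$. If $z$ belongs to a periodic orbit $O$ of (least) period $q$ and $\tilde z$ lifts $z$, then $\tilde f^q(\tilde z)=T\tilde z$ for some $T\in G$. The orbit is \emph{contractible} if $T$ is trivial, and its \emph{rotation vector} is $\rot(O)=[T]/q$. Answering a question of Ginzburg and G\"urel, Le Calvez and Sambarino \cite{LS} found an open and dense subset of $\Ham^r_\omega(S)$ whose elements have infinitely many periodic orbits with non zero rotation vector. Our aim is to decide whether a given map has this property.

Suppose that $f$ has finitely many contractible fixed points. Those of Lefschetz index $\leq0$ will be called \emph{saddles}, and so will their lifts. They may be degenerate. A \emph{connection} from a saddle $\tilde x\in\tilde S$ to a saddle $\tilde y\neq\tilde x$ is a compact connected $\tilde f$-invariant set containing $\tilde x$ and $\tilde y$, all of whose other points converge to $\tilde x$ in the past and to $\tilde y$ in the future. The standard example is the closure of an unstable branch of $\tilde x$ that is also a stable branch of $\tilde y$. Connections generate an equivalence relation $\sim$ on the saddles of $\tilde S$. The homology that they carry is
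$$C(f)=\mathrm{span}\{[T]\ :\ T\tilde x\sim\tilde x\text{ for some saddle }\tilde x\}\subset H_1(S,\R).$$

Say that an oriented simple loop $\Gamma\subset S$ is \emph{realized with speed} $\rho>0$ if, for every irreducible fraction $p/q\in(0,\rho)$, there is a fixed point of $f^q$ whose trajectory under $I^q$ is freely homotopic to $\Gamma^p$. Say that $\Gamma$ is \emph{realized} if this holds for some $\rho$. When $\Gamma$ is non separating, its class is primitive, so this point has period exactly $q$. Its rotation vector is $(p/q)[\Gamma]$.

\begin{theorem}\label{t.main}
Suppose that $f\in\Ham^1_\omega(S)$ has finitely many contractible fixed points. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] A non separating simple loop is realized. In particular, for every large $q$ there is an orbit of period $q$ with non zero rotation vector.
\item[(ii)] One has $C(f)=H_1(S,\R)$. In this case every periodic orbit has rotation vector zero.
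\end{enumerate}
\end{theorem}

Case (ii) occurs in every genus. Take the flow, at a small time, of a Morse function with one maximum, one minimum, and all its saddles on one level.

\begin{remark*}
Generic existence was first proved on the torus, by Le Calvez and Tal \cite{LT}. The proof in \cite{LS} imposes generic conditions on the periodic points of all periods and on their branches, and gives no bound on the periods. Without genericity, the closest results are those of Tal \cite{T}, Le Calvez and Tal \cite{LT}, and Liu and Tal \cite{LiT}. They show that if the fixed point set lies in a disk and all periodic orbits are contractible, then the periodic, recurrent or non wandering orbits of $\tilde f$ have uniformly bounded diameter. Other existence theorems start from one homologically non trivial orbit \cite{Gu,BSWX} or from a non zero rotation vector \cite{GLP,P}. Saddle connections also appear as an obstruction in the theory of prime ends \cite{KLN,OC}, which is not used here.
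\end{remark*}

\subsection{More precise statements}

Let $\lambda$ be a primitive of the lift of $\omega$ to $\tilde S$. The \emph{action} of the contractible fixed points is defined, up to an additive constant, by
\begin{equation}\label{e.action}
A(y)-A(x)=\int_\gamma\lambda-\int_{\tilde f\circ\gamma}\lambda,
\end{equation}
where $\gamma$ is a path from a lift of $x$ to a lift of $y$. The choices do not matter because $f$ is Hamiltonian. Let $\mathcal O_r\subset\Ham^r_\omega(S)$ be the set of maps whose contractible fixed points are non degenerate and whose saddles have pairwise distinct actions.

\begin{theorem}\label{t.explicit}
The set $\mathcal O_r$ is open and dense for $1\leq r\leq\infty$. Let $f\in\mathcal O_r$ have $s$ saddles, and let $\delta>0$ be the smallest difference between the actions of two of them. Then there are $g$ disjoint simple loops, with independent homology classes, that are realized with speed $(2s+1/\delta)^{-1}$. Moreover, for every integer
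$$q>2s+\frac1{2\delta}$$
there is an orbit of period $q$ with non zero rotation vector.
\end{theorem}

\begin{remark*}
The coefficient $1/2$ is optimal on the torus $\R^2/\Z^2$. Take a Morse function $\varphi$ on $\R/\Z$ with two critical points, with $|\varphi'|\leq1$, and with oscillation close to $1/2$. Let $f$ be the time $t$ map of $\varphi(y)+\eta\cos 2\pi x$, where $\eta$ and $t$ are small. Then $s=2$ and $\delta/t$ is close to $1/2$, while every non contractible orbit has period at least $1/t$.
\end{remark*}

The exceptional maps have infinite codimension, in the following topological sense.

\begin{theorem}\label{t.families}
For every $k\geq0$ there is a residual set of families $(f_t)$ in $C^0([0,1]^k,\Ham^\infty_\omega(S))$ such that, for every $t\in[0,1]^k$, the map $f_t$ realizes $g$ simple loops with independent homology classes.
\end{theorem}

It is classical that connections between hyperbolic points have infinite codimension; see \cite{AZ} for a use of this fact in one parameter families on the torus. In Theorem \ref{t.families} we must also handle degenerate saddles, of a complexity that grows with $k$.

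Theorem \ref{t.main} comes from an exact formula. Let $P(f)\subset H_1(S,\R)$ be the span of the rotation vectors of the periodic orbits. Orthogonals are taken for the intersection form $\wedge$.

\begin{proposition}\label{p.key}
Suppose that $f\in\Ham^1_\omega(S)$ has finitely many contractible fixed points, and let $2g_0$ be the rank of $\wedge$ on $C(f)$.
\begin{enumerate}
\item One has $P(f)^\perp=C(f)+\big(P(f)\cap P(f)^\perp\big)$, and therefore
$$\dim P(f)+\dim\big(P(f)\cap P(f)^\perp\big)=2(g-g_0).$$
\item There are $g-g_0$ realized simple loops with independent homology classes.
\item All periodic orbits are contractible if and only if some saddle $\tilde x$ satisfies $T\tilde x\sim\tilde x$ for every $T\in G$.
\end{enumerate}
\end{proposition}

If $g_0<g$, item (2) gives case (i) of Theorem \ref{t.main}. If $g_0=g$, then $C(f)=H_1(S,\R)$, and item (1) gives $P(f)=\{0\}$. So the proposition implies the theorem. For non degenerate saddles, which are hyperbolic with positive eigenvalues, it takes a familiar form.

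\begin{corollary}\label{c.hyperbolic}
Suppose in addition that the saddles are non degenerate. Then $C(f)$ is spanned by the cycles of the graph in $S$ formed by the saddles and by the branches that are both stable and unstable. If no such branch joins two different saddles of $S$, then $f$ realizes $g$ simple loops with independent homology classes.
\end{corollary}

\subsection{Organization of the article and sources}

In Section \ref{s.prelim} we cut $S$ into polygons along leaves of a transverse foliation of Le Calvez \cite{L1}. The relation between such foliations and the action is known: see \cite{W,HLS}, and especially \cite{J}, where a graph of leaves filtered by the action is studied. We also recall the forcing lemma of \cite{LT}.

Section \ref{s.proofs} contains the main new step, Lemma \ref{l.front}. It bounds the time needed to cross a polygon in terms of the area that flows through its diagonals. We then apply the Poincar\'e-Birkhoff theorem in an annular cover, as is done in \cite{LS,GLP}, and conclude by a homological count similar to that of \cite{LS}. Theorem \ref{t.families} is proved in Section \ref{s.families}.

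\section{Preliminaries}\label{s.prelim}

In Sections \ref{s.prelim} and \ref{s.proofs}, the map $f\in\Ham^1_\omega(S)$ has finitely many contractible fixed points.

\subsection{Transverse foliations}

We use the following results. The first two are in \cite{L1}, the second one in Section 10 of that paper, and the third is in \cite{L2}. See also \cite{BCL} for maximal isotopies and \cite[Proposition 2.9]{J} for a summary.

\begin{itemize}
\item[(F1)] There are a set $X$ of contractible fixed points, an isotopy of homeomorphisms homotopic to $I$ that fixes $X$ pointwise, and an oriented topological foliation $\cF$ of $S\setminus X$, with the following property. The trajectory of each point of $S\setminus X$ is homotopic in $S\setminus X$, with fixed ends, to a path that crosses the leaves from right to left.
\item[(F2)] Since $X$ is finite and $f$ is Hamiltonian, $\cF$ is gradient-like. In particular each leaf goes from a point of $X$ to a different point of $X$.
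\item[(F3)] If the index of $\cF$ at $x\in X$ is not $1$, it equals the Lefschetz index of $f$ at $x$.
\end{itemize}

Fix a complex structure on $S$ and uniformize $S\setminus X$ by the disk $\D$. The isotopy of (F1) defines a lift $F:\D\to\D$ of $f$. It commutes with the deck transformations and extends by the identity to $\partial\D$. We call the parabolic points of $\partial\D$ \emph{cusps}. Each cusp lies over a point of $X$, so it has an action.

A lifted leaf $\phi$ is a line joining two distinct cusps. It bounds two closed half-planes $R(\phi)$ and $L(\phi)$, on its right and on its left. By (F1),
\begin{equation}\label{e.brouwer}
F(L(\phi))\subset\inte L(\phi),\qquad F^{-1}(R(\phi))\subset\inte R(\phi).
\end{equation}
Every point of $\D$ is wandering, so some Borel set meets each $F$-orbit exactly once. Restricting $\mu$ to this set, we get a measure $\nu$ on the set of orbits, which we call \emph{mass}. For every Borel set $Y\subset\D$,
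\begin{equation}\label{e.kac}
\mu(Y)=\int\#(o\cap Y)\,d\nu(o).
\end{equation}

\subsection{Action and area}

\begin{lemma}\label{l.flux}
If a leaf $\phi$ goes from the cusp $u$ to the cusp $v$, the orbits that meet both sides of $\phi$ have mass $A(v)-A(u)$. In particular $A(v)>A(u)$.
\end{lemma}

\begin{proof}
Set $R=R(\phi)$ and $a=1_{F(R)}-1_R\geq0$. By \eqref{e.brouwer} and \eqref{e.kac}, the mass in question is $\int a\,d\mu$, and it is positive.

Let $\gamma$ be the geodesic from $u$ to $v$, let $R'$ be its right half-plane, and set $b=1_{F(R')}-1_{R'}$. The projection of $\gamma$ to $S$ is smooth up to its ends. Being $C^1$, the map $f$ extends to the compact surface obtained by replacing each point of $X$ with its circle of directions. In the universal cover of that surface, $\gamma$ and $F(\gamma)$ are compact arcs joining the same two boundary lines. So $b$ is integrable. Stokes' formula and \eqref{e.action} give $\int b\,d\mu=A(v)-A(u)$.

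The function $w=1_R-1_{R'}$ satisfies $a-b=w\circ F^{-1}-w$. Summing over the fibers of $\D\to S\setminus X$, we get functions on $S\setminus X$ such that $\bar a-\bar b=\bar w\circ f^{-1}-\bar w$. The sum defining $\bar w$ is finite: for any horodisks at $u$ and $v$, the function $w$ vanishes outside their union with a compact set.

The positive and negative parts of $\bar w\circ f^{-1}-\bar w$ have the same integral. Indeed, this holds when $\bar w$ is truncated at $\pm n$, and both parts increase with $n$. The negative part is at most $|\bar b|$, so these integrals are finite. Hence $\int\bar a\,d\mu=\int\bar b\,d\mu$.
\end{proof}

\subsection{Edges and faces}

Two leaves in $\D$ are \emph{parallel} if they have the same ends. By Lemma \ref{l.flux} they then have the same direction. Every leaf between two parallel leaves is parallel to them.

A surface of finite type contains only finitely many disjoint, pairwise non homotopic, essential arcs between punctures. So the leaves in $S\setminus X$ fall into finitely many homotopy classes. Choose one leaf in each class. These leaves and their lifts are the \emph{edges}. Every leaf in $\D$ is parallel to exactly one edge.

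A \emph{face} is the closure in $\D$ of a component of the complement of the edges. A side of a face is an \emph{entrance} if the face lies on its left, and an \emph{exit} otherwise.

Each leaf in a face $W$ is parallel to a side of $W$, because no edge lies between a leaf and the edge parallel to it. Let $W_e$ be the union of the leaves in $W$ that are parallel to the side $e$. These leaves are linearly ordered, starting from $e$. We say that $e$ is \emph{short} if there is a last one, possibly $e$ itself, and \emph{long} otherwise. The set $W_e$ is closed in the first case and open in $W$ in the second.

\begin{lemma}\label{l.faces}
Each face is an ideal polygon with finitely many sides, and its interior projects injectively to $S$. Exactly one of its sides is long. The short sides form an oriented chain from the initial cusp of the long side to its terminal cusp.
\end{lemma}

\begin{proof}
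Let $e$ be short, with last leaf $e'$. Take a small transversal $\beta:[0,1]\to W$ that leaves $W_e$ at $\beta(0)\in e'$. For $t>0$, the leaf through $\beta(t)$ is parallel to a side $e_1\neq e$. It separates $e'$ from $e_1$, since $e'$ cannot lie between it and $e_1$. Hence $\beta([t,1])\subset W_{e_1}$, and so $e_1$ does not depend on $t$. The set $W_{e_1}$ is not closed, so $e_1$ is long.

Flow boxes show that $e_1$ is locally constant along $e'$, hence constant. They also show that $W_e\cup W_{e_1}$ is a neighborhood of $W_e$ in $W$. We say that $e$ is attached to $e_1$. As $\beta$ crosses all leaves in the same direction, one of $e,e_1$ is an entrance and the other is an exit.

For each long side $e_1$, take the union of $W_{e_1}$ and of the sets $W_e$ with $e$ attached to $e_1$. These unions partition $W$ into open sets. So there is exactly one long side.

A deck transformation preserving $W$ fixes both cusps of that side, so it is trivial. Thus $\inte W$ projects injectively, and $W$ has finitely many sides and finite hyperbolic area. It is therefore an ideal polygon. The last assertion holds because all the short sides have the type opposite to that of the long side.
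\end{proof}

The faces, with their vertices added, project to the $2$-cells of a finite cell decomposition of $S$ with vertex set $X$.

\subsection{Orbits that cross a polygon}

A \emph{polygon} is a finite union $Q\subset\D$ of faces that is connected. Its sides are entrances or exits, as above. For a side $e$, let $O_e$ be the closed half-plane bounded by $e$ that is disjoint from $\inte Q$. These half-planes are pairwise disjoint. They are backward invariant for entrances and forward invariant for exits.

An orbit \emph{goes from} an entrance $e$ \emph{to} an exit $e'$ if it meets $O_e$ and $O_{e'}$. It then meets no other half-plane $O_{e''}$. If it has $\tau$ points in $\inte Q$, then
\begin{equation}\label{e.transit}
F^{\tau+1}(O_e)\cap O_{e'}\neq\emptyset.
\end{equation}
For two sets of sides $\cB,\cB'$, let $m(\cB,\cB')$ be the mass of the orbits that go from an entrance in $\cB$ to an exit in $\cB'$.

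Since $\mu(Q)<\infty$, almost every orbit has finitely many points in $Q$, by \eqref{e.kac}. So almost every orbit that crosses a side goes from an entrance to an exit. Let $\cB$ be the arc of sides that runs counterclockwise from a vertex $u$ to a vertex $v$, and let $\cB^c$ be its complement. Entrances are oriented counterclockwise and exits clockwise. Adding the masses given by Lemma \ref{l.flux}, with signs, we get
\begin{equation}\label{e.balance}
m(\cB,\cB^c)-m(\cB^c,\cB)=A(v)-A(u).
\end{equation}

The next lemma is the forcing result of Le Calvez and Tal \cite[Proposition 20]{LT}. We recall their argument in our setting.

\begin{lemma}\label{l.forcing}
Let $e_1,e_2$ be distinct entrances and $e'_1,e'_2$ distinct exits, such that $\{e_1,e_1'\}$ separates $e_2$ from $e'_2$ in the cyclic order. If $F^{n_i}(O_{e_i})$ meets $O_{e'_i}$ for $i=1,2$, where $n_i\geq1$, then $F^{n_1+n_2}(O_{e_1})$ meets $O_{e'_2}$.
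\end{lemma}

\begin{proof}
The sets $F^{n_1}(O_{e_1})\cup O_{e'_1}$ and $O_{e_2}\cup F^{-n_2}(O_{e'_2})$ are path connected. As $F$ fixes $\partial\D$, they contain paths whose ends on $\partial\D$ are linked. So they intersect. By the invariance properties of the four half-planes, the only possible intersection is that of $F^{n_1}(O_{e_1})$ with $F^{-n_2}(O_{e'_2})$.
\end{proof}

\subsection{Level loops and separatrices}\label{ss.levels}

Extend $A|_X$ to a continuous function $h:S\to\R$ as follows. On each edge, take $h$ strictly increasing. By Lemma \ref{l.faces}, each face can then be identified with a convex Euclidean polygon, with a vertical long side, so that $h$ is the height on its boundary. Take $h$ to be the height inside as well.

A level set of $h$ meets each edge in at most one point and each face in at most one segment. We orient these segments so that they cross the edges from right to left.

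A corner of a face is \emph{lateral} if it lies between two short sides. Around $x\in X$, the lateral corners are those between an incoming and an outgoing edge. They lie alternately between two entrances and between two exits. Let $2d(x)$ be their number.

The foliation has no elliptic sector at $x$, by (F2). It has one hyperbolic sector in each lateral corner, filled by leaves parallel to the long side. In the other corners all leaves near $x$ have an end at $x$. So its index is $1-d(x)$, and (F3) gives:
\begin{equation}\label{e.index}
\text{if }d(x)\geq1,\text{ then }x\text{ is a saddle of Lefschetz index }1-d(x).
\end{equation}

Let $\cK$ be the union of the components of level sets that meet $X$. It is a finite oriented graph with vertex set $X$, in which $x$ has valence $2d(x)$. We call its open arcs \emph{separatrices}. The other components of level sets are simple loops, the \emph{level loops}. They fill the components of $S\setminus\cK$, which are finitely many open annuli. Choose one level loop in each annulus. Let $\Lambda$ be their union, and $H_\Lambda\subset H_1(S,\R)$ the span of their classes.

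Lift a separatrix $\sigma$ of level $c$ to a line from a cusp $x$ to a cusp $y$. Let $Q_\sigma$ be the union of the faces met by this line. Its interior projects injectively to $S$, because $\sigma$ crosses each edge and each face of $S$ at most once. The two sides at $x$ are entrances and the two sides at $y$ are exits. The vertices $x$ and $y$ divide the sides into an \emph{upper} arc, whose other vertices have action $>c$, and a \emph{lower} arc, whose other vertices have action $<c$.

By \eqref{e.balance}, the mass that goes from the upper arc to the lower arc equals the mass that goes the other way. Denote it by $\ell(\sigma)$. We say that $\sigma$ is \emph{sealed} if $\ell(\sigma)=0$, and \emph{leaky} otherwise. Let $\cK_0$ be the union of $X$ and of the sealed separatrices.

\section{Proof of Proposition \ref{p.key} and Theorem \ref{t.explicit}}\label{s.proofs}

\subsection{A criterion for a loop to be realized}

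Let $Q$ be a polygon with a marked entrance $e^-$ and a marked exit $e^+$. The rest of its boundary consists of a \emph{lower} chain, joining the initial cusps of $e^\pm$, and an \emph{upper} chain, joining their terminal cusps.

A \emph{cut} is an arc of sides $\cB$ that contains $e^-$ but not $e^+$. It runs from a lower vertex $u$ to an upper vertex $v$. Its \emph{capacity} is $m(\cB,\cB^c)$, which is at least $A(v)-A(u)$ by \eqref{e.balance}.

\begin{lemma}\label{l.front}
Suppose that $Q$ has $N$ exits other than $e^+$, and that every cut has capacity at least $\delta>0$. Then $F^n(O_{e^-})$ meets $O_{e^+}$ for some $n$ with
$$1\leq n\leq N+1+\mu(\inte Q)/\delta.$$
\end{lemma}

\begin{proof}
For an exit $e'$, let $t(e')\in\{1,2,\dots,\infty\}$ be the first time $t$ at which $F^t(O_{e^-})$ meets $O_{e'}$. Set $n=t(e^+)$. For $0\leq t<n$, let $\cB_t$ be the smallest cut that contains all exits with $t(e')\leq t$. These cuts increase with $t$. Call an integer $t\in[0,n-2]$ \emph{idle} if $\cB_{t+1}=\cB_t$. At most $N$ integers of this interval are not idle.

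Consider an orbit that goes from $e$ to $e'$ and has $\tau$ points in $\inte Q$. We claim that there are at most $\tau$ idle times $t$ such that $e\in\cB_t$ and $e'\notin\cB_t$.

Suppose that there is one, and let $t_0$ be the first time at which $e\in\cB_{t_0}$. Then $e'\notin\cB_{t_0}$. We have
$$t(e')\leq t_0+\tau+1.$$
If $e=e^-$, this follows from \eqref{e.transit}. Otherwise, by minimality of $\cB_{t_0}$, the entrance $e$ lies in this arc strictly between $e^-$ and an exit $e''$ with $t(e'')\leq t_0$. Then $\{e^-,e''\}$ separates $e$ from $e'$, and the inequality follows from \eqref{e.transit} and Lemma \ref{l.forcing}.

If $t$ is idle and $e'\notin\cB_t$, then $e'\notin\cB_{t+1}$, so $t+1<t(e')$. The times considered in the claim therefore lie in $[t_0,t_0+\tau-1]$, which proves it.

Integrating over the orbits and using \eqref{e.kac}, we obtain
$$\delta\cdot\#\{\text{idle times}\}\leq\sum_{t\text{ idle}}m(\cB_t,\cB_t^c)\leq\int\tau\,d\nu\leq\mu(\inte Q).$$
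So $n$ is finite and $n-1\leq N+\mu(\inte Q)/\delta$.
\end{proof}

Let $\Gamma\subset S\setminus X$ be a simple loop that is not null homotopic in $S$. Suppose that it meets the edges finitely many times, always crossing from right to left. Fix a lift of $\Gamma$ to a line in $\D$. The associated deck transformation $T$ is hyperbolic, since parabolic elements are trivial in $\pi_1(S)$.

Let $e$ be an edge crossed by this lift. The faces crossed between $e$ and $T^ke$ form a polygon $Q_k$, with marked sides $e^-=e$ and $e^+=T^ke$. Let $N_\Gamma$ be the number of exits of $Q_1$ other than $Te$, and set $a_\Gamma=\mu(e\cup\inte Q_1)$.

\begin{lemma}\label{l.realize}
Suppose that all the cuts of all the polygons $Q_k$ have capacity at least $\delta>0$. Then $\Gamma$ is realized with speed $\rho=(N_\Gamma+a_\Gamma/\delta)^{-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.front} there are $n_k\leq k/\rho+1$ and $z_k\in R(e)$ such that $F^{n_k}(z_k)\in T^kL(e)$.

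Removing the two fixed points of $T$ from $\overline\D$ gives a strip, whose quotient by $T$ is a compact annulus. The map $F$ induces a homeomorphism $\hat f$ of this annulus. The boundary points are fixed and have rotation number $0$.

Since $L(Te)\subset L(e)$, the closure of $e$ is a compact arc that crosses the strip. So the orbit segment of $z_k$ makes at least $k-O(1)$ turns, and $n_k\to\infty$. A limit of the empirical measures of these segments is invariant and has rotation number at least $\rho$. By ergodic decomposition, some recurrent point has rotation number at least $\rho$.

We use the Poincar\'e-Birkhoff theorem in the form stated in \cite[Theorem 2.1]{GLP}. Given two recurrent points, either every rational number strictly between their rotation numbers is the rotation number of an orbit whose period is its reduced denominator, or an essential simple loop in the open annulus is disjoint from its image.

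The second alternative is impossible. We could take that loop smooth, and it would bound with its image an annulus of positive area. Up to sign, this area is the flux of the isotopy through the projection of the loop to $S$. That flux is zero because $I$ is Hamiltonian.

So for each irreducible $p/q\in(0,\rho)$ there is $z\in\D$ with $F^q(z)=T^pz$. Its projection to $S$ is the required point.
\end{proof}

\begin{lemma}\label{l.level}
Let $\Gamma$ be a level loop that is not null homotopic in $S$. Let $(c_-,c_+)$ be the range of $h$ on the component of $S\setminus\cK$ that contains it. Then $\Gamma$ is realized with speed
$$\Big(\sum_{x\in X}d(x)+\frac{a_\Gamma}{c_+-c_-}\Big)^{-1}.$$
Moreover, the numbers $a_\Gamma$ of such loops on a common level add up to at most $1$.
\end{lemma}

\begin{proof}
The annulus containing $\Gamma$ is a component of $h^{-1}(c_-,c_+)$ and does not meet $X$. Hence no face crossed by $\Gamma$ has a vertex with action in $(c_-,c_+)$. The upper vertices of $Q_k$ have action at least $c_+$, and the lower ones have action at most $c_-$. So every cut has capacity at least $c_+-c_-$.

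A face crossed by $\Gamma$ contributes to $N_\Gamma$ its number of exits minus one. This is the number of its corners that lie between two exits, and $S$ has $\sum d(x)$ such corners in all. A level set crosses each face and each edge at most once. This gives $N_\Gamma\leq\sum d(x)$, as well as the assertion on the areas. We conclude by Lemma \ref{l.realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.explicit}]
Non degenerate contractible fixed points persist under small perturbations, no new ones appear, and their actions vary continuously. So $\mathcal O_r$ is open.

Maps with non degenerate fixed points are dense \cite{R}. Compose such a map with the time $t$ flow of a function that is supported in a small disk around a saddle and equals $1$ near it. For small $t$ the fixed points do not change, and the action of this saddle moves by $\pm t$ relative to the others. So $\mathcal O_r$ is dense.

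Let $f\in\mathcal O_r$. By \eqref{e.index}, each $d(x)$ is $0$ or $2$, and $\sum d(x)\leq2s$. As the saddles have distinct actions, each component of $\cK$ is either a point or a graph with one vertex and two arcs. The corresponding component of $S\setminus\Lambda$ is a disk in the first case. In the second it has Euler characteristic $-1$ and at least two ends, one above and one below, so it is a pair of pants.

All components of $S\setminus\Lambda$ thus have genus zero, and so $\dim H_\Lambda=g$. If a level loop is non separating, neither end of its annulus is an isolated point of $\cK$. So $c_-$ and $c_+$ are actions of saddles, and $c_+-c_-\geq\delta$. Lemma \ref{l.level} now gives the $g$ loops.

Finally, choose a value $c\notin A(X)$ whose level set contains a non separating loop. This level set is null homologous, so it contains a second one. One of the two has $a_\Gamma\leq1/2$ and is realized with speed $(2s+1/(2\delta))^{-1}$. Take $p=1$.
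\end{proof}

\subsection{Leaky separatrices give periodic orbits}

The components of $S\setminus(\cK\cup\Lambda)$ are annuli, which we call \emph{collars}. Each separatrix has one collar just above it and another just below it. Let $\mathcal G$ be the graph whose vertices are the collars and whose arcs are the leaky separatrices.

To a simple cycle of $\mathcal G$ we associate a simple loop in $S\setminus(\cK_0\cup\Lambda)$, called a \emph{switching loop}. It crosses each separatrix of the cycle once, inside a face. Between two crossings it follows the collar for less than one turn, close to $\cK$ and in the direction of the level loops. Thus it crosses the edges from right to left.

\begin{lemma}\label{l.switch}
A switching loop $\Gamma$ that is not null homotopic in $S$ is realized.
\end{lemma}

\begin{proof}
Let $\delta>0$ be smaller than all non zero differences of actions of points of $X$, and than all non zero numbers $\ell(\sigma)$. We check the hypothesis of Lemma \ref{l.realize}.

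The lift of $\Gamma$ follows a chain of separatrices $\sigma_j$, $j\in\Z$, all of the same level $c$, where $\sigma_j$ goes from a cusp $x_j$ to a cusp $x_{j+1}$. It crosses the faces of each $Q_{\sigma_j}$. Between $Q_{\sigma_{j-1}}$ and $Q_{\sigma_j}$ it either passes above $x_j$, crossing edges that start at $x_j$, or passes below, crossing edges that end there.

Consider the vertices of $Q_k$. Those of action $>c$ are upper and those of action $<c$ are lower. The remaining ones are among the $x_j$. Such a vertex is lower if the loop passes above it, and upper otherwise.

Let $\cB$ be a cut from $u$ to $v$. If $A(u)<A(v)$, its capacity is at least $\delta$. Otherwise $u=x_i$ and $v=x_j$ for some $i\neq j$. We treat the case $i<j$; for the other case, exchange upper and lower. There is $l$ with $i\leq l<j$ such that $x=x_l$ is lower and $y=x_{l+1}$ is upper. The loop crosses $\sigma=\sigma_l$, so $\sigma$ is leaky. Moreover $Q_\sigma\subset Q_k$.

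Let $e_x$ be the upper side of $Q_\sigma$ at $x$, and $e_y$ its lower side at $y$. The loop enters $Q_\sigma$ through $e_x$ and leaves it through $e_y$. The other sides of $Q_\sigma$ are sides of $Q_k$. Let $\cB'$ be the cut of $Q_k$ from $x$ to $y$. Almost every orbit that goes from the upper arc of $Q_\sigma$ to its lower arc goes from $\cB'$ to its complement. So $\cB'$ has capacity at least $\ell(\sigma)$.

Let $\cS$ be the arc of lower sides between $u$ and $x$, and $\cS'$ the arc of upper sides between $y$ and $v$. Either may be empty. The sides of $Q_k$ are partitioned into four arcs $\cB_0,\cS,\cS',\cB_1$, with
$$\cB=\cB_0\cup\cS',\qquad\cB'=\cB_0\cup\cS.$$
Orbits cross $e_x$ and $e_y$ in one direction only. Hence an orbit that ends in $\cS$ starts in $\cB_0\cup\cS$, and an orbit that starts in $\cS'$ ends in $\cS'\cup\cB_1$. The ends of $\cS$ and $\cS'$ all have action $c$, so \eqref{e.balance} gives
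$$m(\cS,\cS^c)=m(\cB_0,\cS),\qquad m((\cS')^c,\cS')=m(\cS',\cB_1).$$
Therefore
\begin{align*}
\ell(\sigma)\leq m(\cB',(\cB')^c)&\leq m(\cB_0,\cB_1)+m(\cS,\cS^c)+m((\cS')^c,\cS')\\
&=m(\cB_0,\cB_1)+m(\cB_0,\cS)+m(\cS',\cB_1)\leq m(\cB,\cB^c).\qedhere
\end{align*}
\end{proof}

\subsection{Sealed separatrices give connections}

\begin{lemma}\label{l.sealed}
If a sealed separatrix $\sigma$ lifts to a path from $\tilde x$ to $\tilde y$ in $\tilde S$, then $\tilde x$ and $\tilde y$ are saddles and $\tilde x\sim\tilde y$.
\end{lemma}

\begin{proof}
They are saddles by \eqref{e.index}. We work in $\D$, where $\sigma$ goes from $x$ to $y$. The short sides of the first and last faces of $Q_\sigma$ are sides of $Q_\sigma$. Replace each of them by the last leaf parallel to it in its face. This gives a region $Q'\subset Q_\sigma$, with complementary half-planes $O'_e\supset O_e$. Its closure $\overline{Q'}$ in $\overline\D$ is a closed disk.

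Let $U_{\rm up}$ be the set of points whose orbit meets $O'_e$ for some upper side $e$. Define $U_{\rm low}$ in the same way with the lower sides. These sets are invariant, and they are open by \eqref{e.brouwer}. Almost every orbit spends a finite time in $Q_\sigma$. So almost every orbit in $U_{\rm up}\cap U_{\rm low}$ goes from one of the two arcs of $Q_\sigma$ to the other. Since $\sigma$ is sealed, this open intersection has measure zero, and so it is empty.

The set $Z=\D\setminus(U_{\rm up}\cup U_{\rm low})$ is closed, invariant and contained in $\inte Q'$. Let $Z^*$ be the compact set obtained by adding the vertices of $Q'$ to $Z$. It separates in $\overline{Q'}$ the two sides at $x$. By unicoherence of the disk, one of its components $K$ separates them. So $K$ contains $x$ and at least one other vertex. It is invariant because $x$ is fixed.

Let $v\neq x$ be any vertex in $K$. The points $x$ and $v$ divide the sides into two arcs. Half-planes $O_e$ that belong to different arcs lie in different components of $\D\setminus Z$. Otherwise a crosscut of $\overline\D$ would separate $x$ from $v$ without meeting $K$. These components are invariant, since $F(O_e)$ meets $O_e$. Hence no orbit goes from one arc to the other, and \eqref{e.balance} gives $A(v)=A(x)$. Thus $v=y$, and $K\cap\partial\D=\{x,y\}$.

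An orbit in $K\cap\D$ has no accumulation point in $\D$. In each direction of time it therefore converges to one of the fixed points $x,y$. A point of $\inte Q'$ close to $x$ lies on a leaf $\phi$ parallel to the long side of the first face, and that side is an exit of this face. The forward orbit of the point stays in $L(\phi)$, whose closure does not contain $x$. So no orbit in $K\cap\D$ converges to $x$ in the future. Likewise none converges to $y$ in the past.

The natural map $\D\to\tilde S$ semi-conjugates $F$ to $\tilde f$, and its restriction to $Q'$ extends continuously to the vertices. If $\tilde x\neq\tilde y$, it sends $K$ to a connection from $\tilde x$ to $\tilde y$.
\end{proof}

\begin{lemma}\label{l.barrier}
One has $C(f)\subset P(f)^\perp$. If some saddle $\tilde x$ satisfies $T\tilde x\sim\tilde x$ for all $T\in G$, then all periodic orbits are contractible.
\end{lemma}

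\begin{proof}
Suppose that $T\tilde x\sim\tilde x$ with $T$ non trivial. A finite union of connections is then an invariant continuum containing $\tilde x$ and $T\tilde x$. Its image in the open annulus $\tilde S/T$ is compact, invariant, and separates the two ends. The complementary components containing the ends are invariant. So no orbit goes from one end to the other.

Let $\beta$ be the closed trajectory of a periodic point. By the above, no lift of $\beta$ to $\tilde S/T$ joins the two ends. The number $[T]\wedge[\beta]$ is the signed count of such lifts, so it vanishes. This proves the first assertion.

If $\beta$ is not null homotopic, choose $T$ whose axis crosses that of $\beta$, for a metric of constant curvature. Then a lift of $\beta$ joins the two ends of $\tilde S/T$. This proves the second assertion.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition \ref{p.key}]
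Write $P=P(f)$ and $C=C(f)$. Set $Y=S\setminus(\cK_0\cup\Lambda)$, and let $P_0$ and $C_0$ be the images of $H_1(Y,\R)$ and $H_1(\cK_0,\R)$ in $H_1(S,\R)$.

The surface $Y$ consists of the collars, glued along the leaky separatrices. It has the homotopy type of $\mathcal G$ with a circle attached at each vertex. So the fundamental group of each of its components is normally generated by level loops and switching loops. By Lemmas \ref{l.level} and \ref{l.switch}, the space $P_0$ is spanned by classes of realized simple loops. Together with Lemmas \ref{l.sealed} and \ref{l.barrier}, this gives
$$H_\Lambda\subset P_0\subset P,\qquad C_0\subset C\subset P^\perp.$$
By duality, $P_0^\perp$ is the image of $H_1(S\setminus Y,\R)$. That is,
\begin{equation}\label{e.duality}
P_0^\perp=C_0+H_\Lambda.
\end{equation}

(1) We get $P^\perp\subset P_0^\perp\subset C+P$. Since $C\subset P^\perp$, it follows that $P^\perp=C+(P\cap P^\perp)$. The kernel of $\wedge$ on $P^\perp$ is $P\cap P^\perp$. Hence $2g_0=\dim P^\perp-\dim(P\cap P^\perp)$, which is the stated formula.

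(2) The rank of $\wedge$ on $P_0^\perp$ is at least $2g-2\dim P_0$. By \eqref{e.duality} it equals the rank on $C_0$, because $H_\Lambda\subset P_0$. So
\begin{equation}\label{e.dimension}
\dim P_0\geq g-\tfrac12\,\mathrm{rank}(\wedge|_{C_0})\geq g-g_0.
\end{equation}

(3) One implication is in Lemma \ref{l.barrier}. Conversely, suppose that all periodic orbits are contractible. Then all level loops and switching loops are null homotopic in $S$, and hence so is every loop in $Y$. By \eqref{e.duality}, $C_0=H_1(S,\R)$.

Choose a component $\cK'$ of $\cK_0$ that carries a non zero class. The boundary circles of a thin neighborhood of $\cK'$ lie in $Y$. So they bound disks, and these disks cannot contain $\cK'$. Therefore $\pi_1(\cK')\to\pi_1(S)$ is onto. By Lemma \ref{l.sealed}, a lift $\tilde x$ of a vertex of $\cK'$ satisfies $T\tilde x\sim\tilde x$ for every $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.hyperbolic}]
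Let $K$ be a connection from $\tilde x$ to $\tilde y$, and $V$ a small closed neighborhood of $\tilde x$. Points of $K$ close enough to $\tilde x$ have their backward orbits in $V$. Otherwise a limit of their first backward iterates outside $V$ would be a point of $K\setminus\{\tilde x\}$ whose positive iterates stay in $V$.

So near $\tilde x$ the continuum $K$ lies in the local unstable manifold, and it contains an unstable branch. Likewise $\tilde y$ is Lyapunov stable for $\tilde f|_K$, and near $\tilde y$ the set $K$ lies in the local stable manifold. A fundamental segment of the branch therefore converges uniformly to $\tilde y$ and eventually lies in a stable branch. The two branches coincide, which proves the first assertion.

Under the last hypothesis, each component of the graph has one vertex and at most two loops. Each loop joins two adjacent branches, so the loops do not cross. Hence $g_0=0$, and Proposition \ref{p.key} applies.
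\end{proof}

\section{Families of Hamiltonian diffeomorphisms}\label{s.families}

We now prove Theorem \ref{t.families}. Fix $k$. Call a closed subset of $\Ham^\infty_\omega(S)$ \emph{thin} if the continuous families on $[0,1]^k$ that avoid it are dense. Such families then form an open and dense set. By \eqref{e.dimension}, it suffices to find countably many thin sets outside which every map has finitely many fixed points and no sealed separatrix.

The \emph{multiplicity} of a fixed point is the codimension, in the ring of smooth germs, of the ideal generated by the components of $f-\mathrm{Id}$. If a fixed point $x$ has finite multiplicity, this ideal contains a power of the maximal ideal. So for all large $n$,
\begin{equation}\label{e.loja}
\dist(f(z),z)\geq\dist(z,x)^n/n
\end{equation}
on a fixed neighborhood of $x$. In particular $x$ is isolated.

\begin{lemma}\label{l.multiplicity}
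For $M$ large enough, the maps that have a fixed point of multiplicity greater than $M$ form a thin set.
\end{lemma}

\begin{proof}
The condition is closed and algebraic on the $M$-jet. A degenerate fixed point has unipotent derivative. So near it one can write $f(z)-z=J\nabla W((z+f(z))/2)$ in Darboux coordinates, where $J$ is the quarter turn and $W$ is a generating function. The multiplicity is the Milnor number of $W$. By Tougeron's theorem \cite{To}, the codimension of the jets with Milnor number greater than $M$ tends to infinity with $M$. Choose $M$ so that it exceeds $k+2$.

Approximate a given family by a smooth one $(f_t)$. Take a finite dimensional space of Hamiltonians that realizes every $(M+1)$-jet at every point, and let $\psi_H$ be the time one map of $H$. For small $H$, the map $(H,t,z)\mapsto j^M(\psi_H\circ f_t)(z)$ is a submersion to the manifold of area preserving jets. By parametric transversality, the family $(\psi_H\circ f_t)$ avoids the bad jets for almost every small $H$.
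\end{proof}

The other thin sets depend on the following data, for which there are countably many choices.
\begin{itemize}
\item An integer $n\geq1$.
\item Disjoint smooth closed disks $D_1,\dots,D_p,\Delta$ with $p\geq1$, closed disks $D'_i\subset\inte D_i$, and disjoint closed disks $\Delta_0,\dots,\Delta_k\subset\inte\Delta$. All are taken from a countable collection whose interiors form a basis of the topology.
\item A subset $E$ of $\pi_1(S',\Delta)$, where $S'=S\setminus\bigcup\inte D_i$, of the following kind. In the universal cover of $S'$, take a simple arc joining two different boundary lines. Consider the deck transformations that send the base lift of $\Delta$ to the right of this arc. Up to finitely many elements, this set depends only on the two lines. We require $E$ to be a finite modification of such a set.
\end{itemize}

Let $\Sigma$ be the set of maps $f$ that have fixed points $x_i\in D_i'$ satisfying \eqref{e.loja} on $D_i$, and that are isotopic to the identity relative to $X_f=\{x_1,\dots,x_p\}$. This set is closed. On it, the points $x_i$ are unique and depend continuously on $f$.

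For $f\in\Sigma$, almost every $z\in\Delta$ returns to $\Delta$. Its trajectory up to the first return defines an element of $\pi_1(S\setminus X_f,\Delta)=\pi_1(S',\Delta)$. This element does not depend on the isotopy, because the group has trivial center. Set $u_f^+(z)=1$ if it belongs to $E$, and $u_f^+(z)=0$ otherwise. Define $u_f^-$ in the same way with $f^{-1}$.

The maps $f\mapsto u_f^\pm\in L^1(\Delta)$ are continuous on $\Sigma$. Indeed, almost every orbit avoids $\partial\Delta$, and the class of its first return is then unchanged by small perturbations.

Let $\Sigma'\subset\Sigma$ be the closed set where both $u_f^+$ and $1-u_f^+$ have integral at least $1/n$ on each $\Delta_j$. Set
$$\cZ=\{f\in\Sigma'\ :\ u_f^+=u_f^-\}.$$

\begin{lemma}\label{l.thin}
The closed set $\cZ$ is thin.
\end{lemma}

\begin{proof}
Let $H$ be supported in $\bigcup\inte\Delta_j$. Then $f\circ\psi_H$ belongs to $\Sigma'$ if and only if $f$ does, and in that case
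$$u^+_{f\circ\psi_H}=u_f^+\circ\psi_H,\qquad u^-_{f\circ\psi_H}=u_f^-.$$
For each $f\in\Sigma'$ and each $j$, there is an arbitrarily small $H$ supported in $\inte\Delta_j$ such that $u_f^+\circ\psi_H\neq u_f^-$ in $L^1(\Delta_j)$. Otherwise $u_f^+$ would be invariant under all Hamiltonian flows supported there, and so would be constant on $\Delta_j$. The same $H$ works for all maps of $\Sigma'$ close to $f$.

Let $(f_t)$ be a family and $B=\{t:f_t\in\Sigma'\}$. This compact set has dimension at most $k$. So it has arbitrarily fine finite covers by compact sets that can be colored with $0,\dots,k$ in such a way that sets of the same color are disjoint. Take such a cover $(B_\alpha)$, fine enough that each $B_\alpha$ of color $j$ admits one small Hamiltonian $H_\alpha$, supported in $\inte\Delta_j$, which works for all $t\in B_\alpha$.

Choose continuous functions $\chi_\alpha:[0,1]^k\to[0,1]$ equal to $1$ on $B_\alpha$, with disjoint supports within each color. Set $H_t=\sum_\alpha\chi_\alpha(t)H_\alpha$. The family $(f_t\circ\psi_{H_t})$ is as close to $(f_t)$ as we wish. For $t\notin B$ it lies outside $\Sigma'$. For $t\in B_\alpha$ of color $j$, one has $H_t=H_\alpha$ on $\Delta_j$, so the functions $u^+$ and $u^-$ differ there. Thus the family avoids $\cZ$.
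\end{proof}

\begin{proof}[Proof of Theorem \ref{t.families}]
Let $f$ lie outside the thin set of Lemma \ref{l.multiplicity}, so that it has finitely many fixed points. Suppose that it has a sealed separatrix $\sigma$. It remains to show that $f$ belongs to one of the sets $\cZ$.

We use the disjoint open invariant sets $U_{\rm up}$ and $U_{\rm low}$ from the proof of Lemma \ref{l.sealed}. The complement of their union consists of full orbits in $\inte Q_\sigma$, so it has measure zero by \eqref{e.kac}. Their closures therefore cover $\D$. The intersection of these closures is contained in $\inte Q_\sigma$. It is non empty because $\D$ is connected, and it has no isolated point because punctured disks are connected.

Around a point of this intersection, choose a disk $\check\Delta\subset\inte Q_\sigma$ that is disjoint from its $F$-iterates and projects onto a disk $\Delta$ of our collection. Choose disjoint disks $\Delta_0,\dots,\Delta_k$ whose lifts in $\check\Delta$ each meet both $U_{\rm up}$ and $U_{\rm low}$. Take small disks $D_i'\subset\inte D_i$ around the points of $X$.

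Since $\inte Q_\sigma$ projects injectively, every other lift $T\check\Delta$ lies in a half-plane $O_e$ of $Q_\sigma$. Let $E$ be the set of those $T$ for which $e$ is an upper side. These are the non trivial $T$ for which $T\check\Delta$ lies on the right of the lift of $\sigma$, so $E$ is of the allowed kind.

The first return of a point $z\in\check\Delta$ to a lift of $\Delta$, in either direction of time, lies in some $T\check\Delta$ with $T$ non trivial. One has $T\in E$ exactly when $z\in U_{\rm up}$. So $u_f^+$ and $u_f^-$ both agree almost everywhere with the indicator function of $U_{\rm up}$ on $\check\Delta$. For $n$ large enough, $f\in\cZ$.
\end{proof}

\end{document}
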